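\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\X{\mathcal{X}}
\newcommand\M{\mathcal{M}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Khintchine-type recurrence for $\F_p^\omega$-actions]{Khintchine-type multiple recurrence for $\F_p^\omega$-actions: classification and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Bergelson, Tao and Ziegler: for every prime $p$, a subset of $\F_p$ has the Khintchine property for ergodic $\F_p^\omega$-actions if and only if it has at most three elements or is a parallelogram. The counterexamples save a power of $\mu(A)$ uniformly in $p$, and exist over every countable field of characteristic other than $2$ and $3$. We also show that, in contrast with $\Z$-actions, every five-point pattern obeys a Khintchine-type theorem with lower bound $\mu(A)^{O(\log p)}$. The order of this exponent is sharp for five-term progressions.
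\end{abstract}

\maketitle

\section{Introduction}

Khintchine's recurrence theorem says that a set $A$ in a measure-preserving system meets a syndetic family of its own translates in measure at least $\mu(A)^2-\eps$. Furstenberg's multiple recurrence theorem \cite{furstenberg} gives intersections of positive measure along progressions of any length. One would like to know when these multiple intersections are as large as they would be for independent sets and, when they are not, whether they are still bounded below by a power of $\mu(A)$.

Both questions were raised for the group $\F_p^\omega=\bigoplus_{n\geq 1}\F_p$ by Bergelson, Tao and Ziegler \cite{btz}. In this paper we answer the first one completely. We answer the second for patterns of at most five points, and for longer patterns we show that it is equivalent to an extremal problem in $\F_p^m$. The precise statements follow a review of what was known.

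\subsection{Large intersections and the Khintchine property}

Let $G$ be a countable abelian group. A \emph{$G$-system} $\mathrm{X}=(X,\X,\mu,(T_g)_{g\in G})$ is a separable probability space with a measure-preserving action of $G$. We write $T_gf:=f\circ T_g$, and use $\E$ for averages and expectations. A subset of $G$ is \emph{syndetic} if finitely many of its translates cover $G$. Throughout, $C=\{c_0,\ldots,c_k\}$ is a set of $k+1$ scalars acting on $G$, and for $A\in\X$ we put
$$ I_{C,A}(g):=\mu(T_{-c_0g}A\cap\ldots\cap T_{-c_kg}A).$$
A \emph{parallelogram} is a four-element set $\{a,b,c,d\}$ with $a+c=b+d$.

\begin{definition}[Khintchine exponent]
Let $p$ be a prime and $C\subset\F_p$. A number $\kappa\geq 1$ is \emph{valid} for $C$ if the set
$$\{g\in\F_p^\omega: I_{C,A}(g)\geq\mu(A)^\kappa-\eps\}$$
is syndetic for every ergodic $\F_p^\omega$-system, every $A\in\X$ and every $\eps>0$. The \emph{Khintchine exponent} $\kappa_p(C)\in[1,\infty]$ is the infimum of the valid numbers. We say that $C$ has the \emph{Khintchine property} if $\kappa_p(C)=k+1$.
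\end{definition}

Because of the $\eps$, the infimum is attained when it is finite. Bernoulli systems show that $\kappa_p(C)\geq k+1$, so the last notion agrees with that of \cite{btz}. Clearly $\kappa_p(C)\leq\kappa_p(C')$ when $C\subset C'$.

The subject began with $\Z$-actions. Bergelson, Host and Kra \cite{bhk} proved the analogue of the Khintchine property for progressions of length three and four. Using a construction of Ruzsa, they also showed that no exponent at all is valid for length five. The positive results were extended to all triples and parallelograms by Frantzikinakis \cite{nikos}, and the negative one to all five-point patterns by Donoso, Le, Moreira and Sun \cite{dlms}. For the finitary problem in $\{1,\ldots,N\}$, Sah, Sawhney and Zhao \cite[Theorem 1.6]{ssz} ruled out the remaining four-point patterns by a computer-assisted argument.

For $\F_p^\omega$, it is shown in \cite[Theorems 1.12 and 1.13]{btz} that sets of at most three elements and parallelograms have the Khintchine property; see \cite{abb}, \cite{shalom} for extensions to other groups. Conjecture 1.14 of \cite{btz} asserts that there are no other such sets. The evidence given there requires $p$ to be large. For each $k\geq 3$ the property was shown to fail for all but a proportion $O_k(1/p)$ of the tuples $(c_0,\ldots,c_k)$ \cite[Theorem 1.15]{btz}. Ruzsa's example was observed to handle $\{0,\ldots,k\}$ when $k\geq 4$ and $p$ is large in terms of $k$ (see also \cite[Section 12]{abb}). Finally, a long case analysis was announced for four fixed integers and $p$ large in terms of them.

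The same paper asks whether $\mu(A)^{k+1}$ can be replaced by some higher power of $\mu(A)$, and notes that the Behrend construction \cite{behrend}, on which the negative answer for $\Z$ rests, has no known substitute in fixed characteristic. The related problem without the ergodicity hypothesis was recently studied by Shalom \cite{shalom-fk}, who obtained polynomial bounds for three-term progressions.

\subsection{New results}

The first result proves the conjecture, with a power saving that does not depend on $p$.

\begin{theorem}[Classification]\label{class}
For each $k\geq 3$ there is $\delta_k>0$ such that
$$\kappa_p(C)\geq k+1+\delta_k$$
for every prime $p$ and every $(k+1)$-element set $C\subset\F_p$ that is not a parallelogram. Hence a non-empty subset of $\F_p$ has the Khintchine property if and only if it has at most three elements or is a parallelogram.
\end{theorem}

Given the positive results quoted above, and the fact that $\{0\}$ is not syndetic, this is the case $K=\F_p$, $G=W=\F_p^\omega$ of the following.

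\begin{theorem}[Counterexamples over a field]\label{counter}
For each $k\geq3$ there is $\delta_k>0$ with the following property. Let $K$ be a finite or countable field of characteristic other than $2$ and $3$, and let $G$ be an infinite additive subgroup of a countable $K$-vector space $W$. Let $C\subset K$ be a $(k+1)$-element set, not a parallelogram, with $cG\subset G$ for all $c\in C$. Then for every $0<a\leq 1/2$ there are an ergodic $G$-system and a set $A$ with $\mu(A)=a$ such that
$$ I_{C,A}(g)\leq a^{k+1+\delta_k}\quad\hbox{for all } g\in G\setminus\{0\}.$$
\end{theorem}

We reduce this theorem to a problem about trigonometric polynomials in Section \ref{model-sec}, and solve that problem in Sections \ref{four-sec} and \ref{five-sec}.

For $G=\Z$ and $k=3$, Theorem \ref{counter} is an ergodic counterpart of \cite[Theorem 1.6]{ssz}, proved without a computer. Next let $G$ be the ring of integers of a number field. Ackelsberg and Bergelson \cite[Section 1.1]{ab} predicted that the Khintchine bound fails for all polynomial families $\{a_1q,\ldots,a_kq\}$ with $k\geq4$, $q\neq 0$ and distinct non-zero $a_i\in G$; this was known for $a_i\in\Z$ \cite[Corollary 12.14]{abb}. The prediction follows on taking $C=\{0,a_1,\ldots,a_k\}$ and $g=q(n)$. The theorem also confirms \cite[Conjecture 12.1]{abb} for endomorphisms that are scalars in the above sense.

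We turn to upper bounds for $\kappa_p(C)$. A \emph{$C$-parabola} in $\F_p^m$ is a set
$$\{x+ct+c^2s:c\in C\}$$
with $x,t,s\in\F_p^m$ and $t,s$ linearly independent. Let $r_m(C)$ be the largest size of a subset of $\F_p^m$ that contains no $C$-parabola, and set
$$\gamma_p(C):=1-\limsup_{m\to\infty}\frac{\log_p r_m(C)}{m}.$$
Although the characteristic factor for $k+1$ points involves polynomials of degree up to $k-1$, this quadratic quantity determines the Khintchine exponent up to an absolute constant.

\begin{theorem}[Comparison theorem]\label{compare}
Let $3\leq k<p$, and let $C\subset\F_p$ have $k+1$ elements. Then
$$\frac{1}{2\gamma_p(C)}\leq\kappa_p(C)\leq 1+\frac{2}{\gamma_p(C)},$$
with the convention $1/0=\infty$.
\end{theorem}

This is proved in Section \ref{compare-sec}. For four-point patterns in $\Z$, a connection of this kind between recurrence and linear equations in dense sets was found in \cite{nikos} and \cite[Theorems 1.8 and 1.9]{dlms}.

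\begin{theorem}[Polynomial Khintchine for quadruple recurrence]\label{quad}
Let $p\geq5$ be prime. Every $C\subset\F_p$ with at most five elements satisfies $\kappa_p(C)\leq 1+100\log p$. Moreover,
$$ 1+\frac{\log p}{\log 4}\leq\kappa_p(\{0,1,2,3,4\})\leq 1+100\log p.$$
\end{theorem}

Thus for $k\leq 4$ the question of \cite{btz} has a positive answer in each fixed characteristic, but for $k=4$ the exponent must grow with $p$. We prove Theorem \ref{quad} in Section \ref{quad-sec}. The lower bound is an adaptation of Ruzsa's example. The positivity of $\gamma_p(C)$ for $|C|=5$ is a case of a theorem of Gijswijt \cite[Theorem A]{gijswijt}, and together with Theorem \ref{compare} it already shows that $\kappa_p(C)$ is finite. To reach the correct order in $p$ we sharpen his bound in this case (Proposition \ref{parabola}). We do not determine whether $\kappa_p(C)$ is finite when $|C|\geq6$; see Remark \ref{long}.

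\section{Realisation of model correlations}\label{model-sec}

Let $K,W,G$ be as in Theorem \ref{counter}, and let $C\subset K$ be any $(k+1)$-element set with $cG\subset G$ for all $c\in C$. In this section we show that certain explicit integrals occur exactly as the values of $I_{C,A}$. This is a variant of the skew shift construction in \cite[Section 10]{btz}.

Let $V=V_1\oplus V_2\oplus V_3$ be a finite-dimensional $K$-vector space, with elements $\xi=(\xi^{(1)},\xi^{(2)},\xi^{(3)})$. Let $\hat V=\hat V_1\times\hat V_2\times\hat V_3$ be the compact dual of the discrete group $V$, written additively. Each $\xi\in V$ defines a multiplicative character $e_\xi$ of $\hat V$, and $K$ acts on $\hat V$ by $e_\xi(cx)=e_{c\xi}(x)$. For a trigonometric polynomial $f=\sum_\xi\hat f(\xi)e_\xi$ and $\theta=(\theta_1,\theta_2,\theta_3)\in\hat V$, define the \emph{model correlation}
\begin{equation}\label{jdef}
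J_f(\theta):=\E\prod_{c\in C}f\Big(\big(c^j\theta_j+\sum_{0\leq l<j}c^lx_{j,l}\big)_{j=1}^3\Big),
\end{equation}
where the $x_{j,l}\in\hat V_j$ are independent and Haar distributed, and $0^0=1$.

A \emph{configuration} is a tuple $\vec\xi=(\xi_c)_{c\in C}\in V^C$. We call it \emph{balanced} if
\begin{equation}\label{bal}
\sum_{c\in C}c^l\xi_c^{(j)}=0\quad\hbox{whenever } 0\leq l<j\leq3.
\end{equation}
Its \emph{moment} is $\omega(\vec\xi):=(\sum_c c^j\xi_c^{(j)})_{j=1}^3\in V$, and its \emph{weight} is $\prod_c\hat f(\xi_c)$. Expanding \eqref{jdef} gives
\begin{equation}\label{jfour}
J_f(\theta)=\sum_{\vec\xi\ \mathrm{balanced}}e_{\omega(\vec\xi)}(\theta)\prod_{c\in C}\hat f(\xi_c).
\end{equation}

\begin{lemma}[Realisation]\label{realise}
Let $f:\hat V\to[0,1]$ be a trigonometric polynomial. There are an ergodic $G$-system, a set $A$ with $\mu(A)=\hat f(0)$, and a map $\theta:G\to\hat V$ such that $I_{C,A}(g)=J_f(\theta(g))$ for all $g\neq0$.
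\end{lemma}

\begin{proof}
Let $R$ be the symmetric algebra of $W$ over $K$, that is, the polynomial ring on a basis of $W$. It is a countable integral domain containing $W$. Let $y$ be a new variable and put
$$ M:=V\otimes_KR[y],\qquad M_0:=V\otimes_KR.$$
The substitution $y\mapsto y+g$ defines an automorphism $\tau_g$ of $M$ that fixes $M_0$ pointwise. Let $T_g$ be the dual automorphism of the compact group $\hat M$, so that $T_ge_m=e_{\tau_gm}$ for $m\in M$. For $\lambda\in\hat M_0$, let $X_\lambda\subset\hat M$ be the coset of characters that restrict to $\lambda$, and let $\mu_\lambda$ be its Haar probability measure. The $T_g$ preserve $X_\lambda$ and $\mu_\lambda$. If $m\in M_0$ then $e_m$ equals the constant $e_m(\lambda)$ on $X_\lambda$, and otherwise $\int e_m\,d\mu_\lambda=0$.

We claim that $\mu_\lambda$ is ergodic for some $\lambda$. Let $m\in M\setminus M_0$. In a basis of $V$, some coordinate of $m$ is a non-constant polynomial $q\in R[y]$. If $\tau_gm=m$ then $q(g)=q(0)$, so the stabiliser $S_m\subset G$ of $m$ is finite. Choose finite sets $\Phi_n\subset G$ with $|\Phi_n|\geq2^n$. The average of the $\mu_\lambda$ over $\lambda\in\hat M_0$ is the Haar measure of $\hat M$, so orthogonality of characters gives
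$$\int_{\hat M_0}\|\E_{g\in\Phi_n}T_ge_m\|_{L^2(\mu_\lambda)}^2\,d\lambda\leq 2^{-n}|S_m|.$$
This is summable in $n$, and $M$ is countable. We may therefore fix $\lambda$ such that $\E_{g\in\Phi_n}T_ge_m\to0$ in $L^2(\mu_\lambda)$ for every $m\notin M_0$. An invariant function of mean zero in $L^2(\mu_\lambda)$ is then orthogonal to all the $e_m$, and so vanishes by the Stone--Weierstrass theorem. This proves the claim.

Define $\iota:V\to M$ by $\iota(\xi):=\sum_j\xi^{(j)}\otimes y^j$, and let $F:=\sum_\xi\hat f(\xi)e_{\iota(\xi)}$. This is the composition of $f$ with the dual of $\iota$, so $0\leq F\leq1$. Also $\int F\,d\mu_\lambda=\hat f(0)$. For any configuration,
$$\sum_{c\in C}\tau_{cg}\iota(\xi_c)=\sum_{j=1}^3\sum_{l=0}^j\binom jl\Big(\sum_{c\in C}c^l\xi_c^{(j)}\Big)\otimes g^ly^{j-l}.$$
Let $g\neq0$. The binomial coefficients are non-zero in $K$, so this element lies in $M_0$ exactly when $\vec\xi$ is balanced, and it then equals $\sum_j\omega(\vec\xi)^{(j)}\otimes g^j$. Let $\theta(g)\in\hat V$ be the composition of the map $\xi\mapsto\sum_j\xi^{(j)}\otimes g^j$ with $\lambda$. By \eqref{jfour},
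$$\int\prod_{c\in C}T_{cg}F\,d\mu_\lambda=J_f(\theta(g)).$$

We pass from $F$ to a set as in \cite[Section 10]{btz}. The product of $X_\lambda$ with the Bernoulli shift on $[0,1]^G$ is ergodic, since that shift is mixing. Let $A:=\{(x,(t_h)_{h\in G}):t_0\leq F(x)\}$, which has measure $\hat f(0)$. For $g\neq0$ the elements $cg$, $c\in C$, are distinct, so integrating out the $t_{cg}$ gives $I_{C,A}(g)=J_f(\theta(g))$.
\end{proof}

Theorem \ref{counter} now reduces to the following statement.

\begin{proposition}[Model counterexample]\label{model}
For each $k\geq3$ there is $0<\eta_k<1$, depending only on $k$, such that the following holds. If $C$ is not a parallelogram, then there are a space $V$ and a trigonometric polynomial $f:\hat V\to[0,2]$ with $\hat f(0)=1$ and $J_f(\theta)\leq1-\eta_k$ for all $\theta\in\hat V$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter} assuming Proposition \ref{model}]
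Define $\delta_k$ by $4^{-\delta_k}=1-\eta_k$. Let $n:=\lfloor\log_2(1/a)\rfloor\geq1$, so that $4^{-n}\leq a\leq2^{-n}$. The function $af^{\otimes n}$ on $\hat V^n$ has mean $a$ and takes values in $[0,1]$. By \eqref{jdef}, its model correlation is $a^{k+1}$ times a product of $n$ values of $J_f\geq0$. It is thus at most $a^{k+1}4^{-n\delta_k}\leq a^{k+1+\delta_k}$. Now apply Lemma \ref{realise}.
\end{proof}

We record two facts of linear algebra. For $r\leq k$ and $0\leq i\leq r$, the \emph{Lagrange weights} of $c_0,\ldots,c_r$ are $\alpha_i:=\prod_{0\leq j\leq r,\,j\neq i}(c_i-c_j)^{-1}$. By Lagrange interpolation,
\begin{equation}\label{lag}
\sum_{i=0}^r\alpha_iq(c_i)=q_r\quad\hbox{for every polynomial } q(t)=q_0+\ldots+q_rt^r.
\end{equation}
Counting dimensions, we deduce that for $n_0,\ldots,n_r\in K$ and $1\leq s\leq r$,
\begin{equation}\label{dual}
\sum_{i=0}^r\alpha_ic_i^ln_i=0\ \ (0\leq l<s)\iff n_i=q(c_i)\hbox{ for some $q$ with }\deg q\leq r-s.
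\end{equation}
Secondly, the conditions \eqref{bal} with $j=2$ give the \emph{three-entry rule}: in a balanced configuration, any linear functional on $V_2$ either vanishes on all the $\xi_c^{(2)}$ or is non-zero on at least three of them.

\section{A special case of the counterexamples}

Before proving Proposition \ref{model} we look at the smallest case, $K=C=\F_5$. Take $V=V_3=\F_5$ and $f(x):=1-\cos(2\pi x/5)$. Since $\sum_{c\in\F_5}c^l=0$ for $0\leq l\leq3$, the balanced configurations are the affine functions of $c$. A non-constant affine function takes five values, whereas $f$ has only the frequencies $0,\pm1$. So only the three constant configurations contribute to \eqref{jfour}. Their moments vanish, and
$$J_f(\theta)=1+2(-\tfrac12)^5=\tfrac{15}{16}\quad\hbox{for all }\theta.$$

For a general set $C$, the main obstacle comes from balanced configurations whose non-zero entries are $\xi,-\xi,\xi',-\xi'$. These have positive weight whatever phases are chosen. We use two devices against them. The first is that frequencies of the form $\alpha_i(u+c_iv)$ in $V_2$ are pairwise linearly independent, which prevents such configurations when $\xi'\neq\pm\xi$. (Frequencies built from $\alpha_i$ and $\alpha_ic_i$ appear already in \cite[Section 10]{btz}, where one component is quadratic and the other linear.) For five or more points, this device and one cubic variable suffice. For four points it produces no constant term. The second device is then to start from a function for which only the \emph{mean} of $J_f$ is below $1$, and to cancel each non-constant Fourier mode of $J_f$ exactly.

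\section{Counterexamples for triple recurrence}\label{four-sec}

We prove Proposition \ref{model} for $k=3$. Let $\alpha_0,\ldots,\alpha_3$ be the Lagrange weights of $C$. The equation $\alpha_0+\alpha_1=0$ is equivalent to $(c_0-c_2)(c_0-c_3)=(c_1-c_2)(c_1-c_3)$, and hence to $c_0+c_1=c_2+c_3$. As $C$ is not a parallelogram, symmetry gives
\begin{equation}\label{nopair}
\alpha_i+\alpha_j\neq0\quad\hbox{for all }i\neq j.
\end{equation}

\emph{Step 1: lowering the mean.} Here we use the random phase argument of Fox, Pham and Zhao \cite{fpz}. Let $\Xi:=\{\pm\alpha_0,\ldots,\pm\alpha_3\}$. On the torus of tuples $z=(z_s)_{s\in\Xi}$ of unit complex numbers with $z_{-s}=\overline{z_s}$, consider the function
$$\Lambda(z):=\sum_{t\in K:\ t\alpha_0,\ldots,t\alpha_3\in\Xi}\ \prod_{i=0}^3z_{t\alpha_i}.$$
It is real, by the symmetry $t\mapsto-t$. The sum includes $t=1$, and by \eqref{nopair} each summand is a non-trivial character of the torus. So $\Lambda$ has mean zero and has a Fourier coefficient that is at least $1$. Thus $\int|\Lambda|\geq1$, the negative part of $\Lambda$ has integral at least $1/2$, and we can fix $z$ with $\Lambda(z)\leq-1/2$.

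Let $0<\eps<1$ be a small absolute constant, let $v$ be a basis vector of $V_2$, and put
$$f_0:=1+\eps\sum_{s\in\Xi}z_se_{sv}.$$
A configuration $\xi_{c_i}=s_iv$ is balanced when $\sum_i s_i=\sum_i c_is_i=0$, and its moment is $(\sum_i c_i^2s_i)v$. Hence
$$J_{f_0}=\sum_{w\in K}b(w)e_{wv},$$
where $b(w)$ is the total weight of the balanced configurations with moment $wv$. Those with moment zero are given by $s_i=t\alpha_i$ with $t\in K$, so
\begin{equation}\label{bzero}
b(0)=1+\eps^4\Lambda(z)\leq1-\eps^4/2.
\end{equation}
Let $D:=\{w\neq0:b(w)\neq0\}$. Since $f_0$ has at most nine frequencies, $|D|\leq9^4$ and $|b(w)|\leq9^4\eps$ for $w\in D$.

Let $H$ be the finite group of affine maps $\phi:K\to K$ that permute $C$, and write $a_\phi$ for the slope of $\phi$. Moving the entry at $c$ to $\phi(c)$, for each $c$, permutes the balanced configurations, preserves weights, and multiplies moments by $a_\phi^2$. Negating all entries conjugates the weight. Therefore
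\begin{equation}\label{sym}
b(a_\phi^2w)=b(w),\qquad b(-w)=\overline{b(w)}.
\end{equation}

\emph{Step 2: cancelling the oscillation.} Let $V_1$ have basis $(u_w',u_w'')_{w\in D}$, let $V_2$ have basis $v,(u_w)_{w\in D}$, and let $V_3=0$. For $w\in D$ and $0\leq i\leq3$ define
$$\zeta_{w,i}:=\alpha_i\,(u_w'+c_iu_w'',\ u_w+c_iwv,\ 0).$$
We say that the frequencies $\pm\zeta_{w,i}$ have \emph{type $w$}. They are distinct from each other and from the frequencies of $f_0$. Choose complex numbers $\rho_w$ with $\rho_w^4=-b(w)/(2|H|)$, and set
$$f:=f_0+\sum_{w\in D}\sum_{i=0}^3\big(\rho_we_{\zeta_{w,i}}+\overline{\rho_w}\,e_{-\zeta_{w,i}}\big).$$
Then $f$ is real, $\hat f(0)=1$, and $|f-1|\leq8\eps+8\cdot9^5\eps^{1/4}$. We fix $\eps$ so that this is at most $1$.

\begin{lemma}\label{rigid}
Let $w\in D$. The balanced configurations of frequencies of $f$ that contain an entry of type $w$ are exactly those of the form
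$$\xi_{\phi(c_i)}=\sigma\zeta_{w,i}\quad(0\leq i\leq3)$$
with $\phi\in H$ and $\sigma=\pm1$. This configuration has moment $\sigma a_\phi^2wv$.
\end{lemma}

\begin{proof}
By \eqref{lag}, the displayed configurations are balanced and have the stated moments. Conversely, take a balanced configuration with an entry of type $w$. Let $n_i\in\Z$ be the number of entries equal to $\zeta_{w,i}$ minus the number equal to $-\zeta_{w,i}$, so that $\sum_i|n_i|\leq4$. The $u_w'$ and $u_w''$ coordinates of \eqref{bal} give $\sum_i\alpha_in_i=\sum_i\alpha_ic_in_i=0$. By \eqref{dual}, $n_i=q(c_i)$ in $K$ for an affine function $q$.

If $q$ is not constant, the $n_i$ are distinct integers. The bound $\sum_i|n_i|\leq4$ then forces them to be $-1,0,1,2$ or $-2,-1,0,1$ in some order, which makes $C$ a parallelogram. So $q$ is constant. Since $|n_i-n_j|\leq4$ and the characteristic is zero or at least $5$, the $n_i$ are equal as integers. Their common value is $0$ or $\pm1$.

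Suppose it is $0$. Then the entries of type $w$ come in opposite pairs. By the three-entry rule for the $u_w$ coordinate, there are four of them. We can thus write $C=\{a,b,c,d\}$ with $\xi_a=-\xi_b=\zeta_{w,i}$ and $\xi_c=-\xi_d=\zeta_{w,j}$, and \eqref{bal} gives
$$(a-b)\zeta_{w,i}^{(2)}+(c-d)\zeta_{w,j}^{(2)}=0.$$
If $i\neq j$, the two vectors are linearly independent because $w\neq0$, which is absurd. If $i=j$, then $a+c=b+d$, contrary to hypothesis.

So the common value is $\sigma=\pm1$, and each $\sigma\zeta_{w,i}$ occurs exactly once, say at $c_i'\in C$. The condition $\sum_ic_i'\zeta_{w,i}^{(2)}=0$ says that $\sum_i\alpha_ic_i'=\sum_i\alpha_ic_ic_i'=0$. By \eqref{dual}, $c_i'=\phi(c_i)$ for an affine map $\phi$, which necessarily lies in $H$.
\end{proof}

The configuration in Lemma \ref{rigid} has weight $-b(\sigma w)/(2|H|)$. Hence \eqref{jfour} gives
$$J_f=b(0)+\sum_{w\in D}b(w)e_{wv}-\frac1{2|H|}\sum_{\phi\in H}\sum_{\sigma=\pm1}\sum_{w\in D}b(\sigma w)e_{\sigma a_\phi^2wv}.$$
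By \eqref{sym}, the innermost sum equals $\sum_{w\in D}b(w)e_{wv}$ for each $\phi$ and $\sigma$. So $J_f$ is the constant $b(0)$. In view of \eqref{bzero}, Proposition \ref{model} holds for $k=3$ with $\eta_3=\eps^4/2$.

\section{Counterexamples for quadruple and higher recurrence}\label{five-sec}

Now let $k\geq4$, and let $\alpha_0,\ldots,\alpha_4$ be the Lagrange weights of the first five points $c_0,\ldots,c_4$. Let $V_1$ have basis $(u_{r,0},u_{r,1},u_{r,2})_{r=1,2}$, let $V_2$ have basis $(v_{r,0},v_{r,1})_{r=1,2}$, and let $V_3=K$. For $r=1,2$ and $0\leq i\leq4$ define
$$\zeta_{r,i}:=\alpha_i\,(u_{r,0}+c_iu_{r,1}+c_i^2u_{r,2},\ v_{r,0}+c_iv_{r,1},\ 1),$$
and say that $\pm\zeta_{r,i}$ has \emph{type $r$}. These twenty frequencies are distinct and non-zero. (The second type is needed only in characteristic $5$.) Put
$$z_{1,0}=\ldots=z_{1,4}:=-1,\qquad z_{2,0}:=\exp(4\pi\sqrt{-1}/5),\qquad z_{2,1}=\ldots=z_{2,4}:=1.$$
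With $\eps:=21^{-(k+1)}$, set
$$f:=1+\eps\sum_{r=1}^2\sum_{i=0}^4\big(z_{r,i}e_{\zeta_{r,i}}+\overline{z_{r,i}}\,e_{-\zeta_{r,i}}\big).$$
Then $0\leq f\leq2$ and $\hat f(0)=1$.

In \eqref{jfour}, the zero configuration contributes $1$. The configurations with at least six non-zero entries contribute at most $21^{k+1}\eps^6=\eps^5$ in absolute value. It remains to consider a balanced configuration of frequencies of $f$ with between one and five non-zero entries.

By the three-entry rule for the $v_{1,0}$ and $v_{2,0}$ coordinates, these entries all have the same type $r$. Let $n_i$ be the number of entries equal to $\zeta_{r,i}$ minus the number equal to $-\zeta_{r,i}$, so that $\sum_i|n_i|\leq5$. The case $j=1$ of \eqref{bal} gives $\sum_i\alpha_ic_i^ln_i=0$ for $l=0,1,2$. By \eqref{dual}, $n_i$ is an affine function of $c_i$ in $K$. The absolute values of five distinct integers sum to at least $6$, so this function is constant.

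If the $n_i$ are equal as integers, their common value is $0$ or $\pm1$. If not, two of them differ by a non-zero multiple of the characteristic. Then the characteristic is $5$ and the other three vanish, so all are divisible by $5$. We are left with three cases.

\emph{Case 1: all $n_i$ vanish.} The number of non-zero entries is even and at least three, hence four. Write them as $\xi_a=-\xi_b=\zeta_{r,i}$ and $\xi_c=-\xi_d=\zeta_{r,j}$, with $a,b,c,d\in C$ distinct. As in Lemma \ref{rigid}, $i\neq j$ is impossible because $\zeta_{r,i}^{(2)}$ and $\zeta_{r,j}^{(2)}$ are linearly independent. If $i=j$, the conditions \eqref{bal} in $V_3$ give $a+c=b+d$ and $a^2+c^2=b^2+d^2$. Then $ac=bd$, so $\{a,c\}=\{b,d\}$, a contradiction. This case does not occur.

\emph{Case 2: all $n_i$ equal $\sigma=\pm1$.} Each $\sigma\zeta_{r,i}$ occurs exactly once, say at $c_i'\in C$. The conditions in $V_2$ give $\sum_i\alpha_ic_i'=\sum_i\alpha_ic_ic_i'=0$. By \eqref{dual}, $c_i'=q(c_i)$ for some $q(t)=q_0+q_1t+q_2t^2$. The condition in $V_3$ with $l=2$, together with \eqref{lag}, gives
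$$0=\sum_{i=0}^4\alpha_iq(c_i)^2=q_2^2.$$
So $q$ is a non-constant affine map sending $\{c_0,\ldots,c_4\}$ into $C$. Conversely, every such map gives a balanced configuration with moment zero, since each sum to be checked has the form \eqref{lag} with a polynomial of degree at most $3$. Let $N\geq1$ be the number of such maps. The total contribution of this case is
$$2N\eps^5\operatorname{Re}\Big(\prod_{i=0}^4z_{1,i}+\prod_{i=0}^4z_{2,i}\Big)=2N\eps^5\big(-1+\cos(4\pi/5)\big)\leq-2\eps^5.$$

\emph{Case 3: the characteristic is $5$ and some $n_i$ equals $5\sigma$, $\sigma=\pm1$.} The configuration equals $\sigma\zeta_{r,i}$ on a five-element set $S\subset C$ and vanishes elsewhere. It is balanced exactly when $\sum_{c\in S}c=\sum_{c\in S}c^2=0$, and its moment is then $(0,0,\sigma\alpha_i\sum_{c\in S}c^3)$. Neither the condition nor the moment depends on $r$. The weight $\eps^5z_{r,i}^{5\sigma}$ is $-\eps^5$ for $r=1$ and $\eps^5$ for $r=2$. So these contributions cancel in pairs.

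Altogether $J_f(\theta)\leq1-2\eps^5+\eps^5=1-\eps^5$ for all $\theta$. This completes the proof of Proposition \ref{model}, and with it those of Theorems \ref{counter} and \ref{class}.

\section{Proof of comparison theorem}\label{compare-sec}

In this section $G=\F_p^\omega$, and we abbreviate $\gamma_p(C)$ to $\gamma$. We begin with the upper bound in Theorem \ref{compare}, for which we may assume $\gamma>0$. The first step is a sampling argument in the manner of Varnavides \cite{varnavides}. Sampling along random polynomial maps allows parabolas to control all patterns of even degree at once.

\begin{lemma}[Supersaturation in even degrees]\label{super}
Let $U=U_1\times\ldots\times U_n$ be a product of compact metrizable abelian $p$-torsion groups, and let $d_1,\ldots,d_n\geq1$ be integers. Let $P=(P_1,\ldots,P_n)$, where $P_j(c)=\sum_{l=0}^{2d_j}c^la_{j,l}$ and the $a_{j,l}\in U_j$ are independent and Haar distributed. Then every measurable $F:U\to[0,1]$ satisfies
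$$\E\prod_{c\in C}F(P(c))\geq\Big(\int_UF\Big)^{1+2/\gamma}.$$
\end{lemma}

\begin{proof}
Write $\tau$ for the left-hand side and $\beta:=\int_UF$; we may assume $\beta>0$. Fix $0<\gamma'<\gamma$, and choose $L\geq1$ with $r_m(C)\leq Lp^{(1-\gamma')m}$ for all $m$. Let $N=p^m$. Let $\psi=(\psi_j)_{j=1}^n:\F_p^m\to U$, where $\psi_j$ is a polynomial of degree at most $d_j$ in $m$ variables, all coefficients being independent and Haar distributed. Given $\psi$, form $B\subset\F_p^m$ by including each $x$ independently with probability $F(\psi(x))$. Then $\E|B|=\beta N$.

Fix $x,t,s\in\F_p^m$ with $t,s$ linearly independent, and substitute $x+ct+c^2s$ into $\psi_j$, treating $c$ as a variable. This is a continuous homomorphism from the coefficients of $\psi_j$ to those of a polynomial in $c$ of degree at most $2d_j$. It is surjective: there are affine functions on $\F_p^m$ that become $c$ and $c^2$ under the substitution, and each $c^l$ with $l\leq2d_j$ is a product of at most $d_j$ of these. So $c\mapsto\psi(x+ct+c^2s)$ has the law of $P$. The $k+1$ points of the parabola are distinct, and so it lies in $B$ with probability $\tau$.

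Deleting a point from each parabola in $B$ leaves at most $r_m(C)$ points. Taking expectations, we get
$$\beta N-\tau N^3\leq LN^{1-\gamma'}.$$
Let $N$ be the least power of $p$ with $LN^{-\gamma'}\leq\beta/2$. Then $\tau\geq\beta/(2N^2)\geq L'\beta^{1+2/\gamma'}$, where $L'>0$ depends only on $p,L,\gamma'$. Applying this to the tensor power $F^{\otimes h}$ on $U_1^h\times\ldots\times U_n^h$ replaces $\tau,\beta$ by $\tau^h,\beta^h$. Take $h$-th roots, let $h\to\infty$, and then let $\gamma'\to\gamma$.
\end{proof}

The ergodic input is the following consequence of \cite[Theorem 1.6 and Lemma 1.8]{btz}. We write polynomials in the monomial basis rather than the binomial one, which is equivalent because all degrees are less than $p$.

\begin{theorem}[Limit formula \cite{btz}]\label{limit}
Let $k<p$, and let $\mathrm{X}$ be an ergodic $\F_p^\omega$-system. There is a factor $\pi:X\to Z=U_1\times\ldots\times U_{k-1}$, where the $U_j$ are compact metrizable abelian $p$-torsion groups and $Z$ carries Haar measure, with the following properties.
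\begin{itemize}
\item[(i)] The coordinate $u_j:Z\to U_j$ satisfies $\Delta_{g_1}\ldots\Delta_{g_{j+1}}u_j=0$ almost everywhere for all $g_1,\ldots,g_{j+1}$, where $\Delta_gu:=u\circ T_g-u$.
\item[(ii)] For all $f_0,\ldots,f_k\in L^\infty(\mathrm{X})$ and every F{\o}lner sequence $(\Phi_n)$,
$$\lim_{n\to\infty}\E_{g\in\Phi_n}\int_X\prod_{i=0}^kT_{c_ig}f_i\,d\mu=\E\prod_{i=0}^k(\pi_*f_i)(P(c_i)).$$
Here $\pi_*$ is conditional expectation onto $Z$, and $P=(P_j)_{j=1}^{k-1}$, where $P_j(c)=\sum_{l=0}^jc^la_{j,l}$ with independent Haar distributed $a_{j,l}\in U_j$.
\end{itemize}
\end{theorem}

Put $\kappa:=1+2/\gamma$, and suppose that $\kappa$ is not valid. The complement of a non-syndetic set contains a translate of every finite set. So there are an ergodic system, a set $A$, a number $\eps>0$ and a F{\o}lner sequence $\Phi_n=g_n+\F_p^n$ with
\begin{equation}\label{small}
I_{C,A}(g)<\mu(A)^\kappa-\eps\quad\hbox{for all $n$ and all }g\in\Phi_n.
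\end{equation}
Let $F:=\pi_*1_A$. For $\theta\in Z$, let $J(\theta)$ be the expectation of $\prod_{c\in C}F(P(c))$ when the top coefficients $(a_{j,j})_j$ are set equal to $\theta$ and the others remain random. Each $P(c)$ is still Haar distributed and translation is continuous in $L^1(Z)$, so $J$ is continuous.

We now use the weighting trick of \cite{nikos}, which is applied in \cite[Section 8]{btz} to the first coordinate only. By (i) and ergodicity, $\theta_j(g):=(j!)^{-1}\Delta_g^ju_j$ is a constant element of $U_j$. For almost every $z$, the map $c\mapsto u_j(T_{cg}z)$ is a polynomial of degree at most $j$ whose $c^j$ coefficient is $\theta_j(g)$. Write $\theta(g):=(\theta_j(g))_j$. We claim that
\begin{equation}\label{weighted}
\lim_{n\to\infty}\E_{g\in\Phi_n}\eta(\theta(g))I_{C,A}(g)=\int_Z\eta J
\end{equation}
for every continuous function $\eta$ on $Z$. By uniform approximation we may assume that $\eta$ is a character. By Lagrange interpolation, $a_{j,j}$ is a fixed $\F_p$-linear combination of $P_j(c_0),\ldots,P_j(c_k)$. So there are characters $\chi_i$ of $Z$ with $\eta((a_{j,j})_j)=\prod_i\chi_i(P(c_i))$ for every $P$. In particular, $\eta(\theta(g))=\prod_i\chi_i(T_{c_ig}z)$ for almost every $z$. Now \eqref{weighted} is (ii) with $f_i:=1_A\cdot(\chi_i\circ\pi)$.

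Applying \eqref{weighted} with $X$ in place of $A$ shows that $\E_{g\in\Phi_n}\eta(\theta(g))\to\int_Z\eta$. By \eqref{small}, it follows that $\int_Z\eta J\leq(\mu(A)^\kappa-\eps)\int_Z\eta$ for all continuous $\eta\geq0$. Since $J$ is continuous, $J\leq\mu(A)^\kappa-\eps$ everywhere.

Average this inequality over the closed subgroup of those $\theta$ with $\theta_j=0$ for all odd $j$. Then $P_1$ becomes a Haar distributed constant $z_1$, and for $j\geq2$ the $P_j$ become independent random polynomials of degree at most $2\lfloor j/2\rfloor$ as in Lemma \ref{super}. Applying that lemma to $F(z_1,\cdot)$, and then Jensen's inequality, we obtain
$$\mu(A)^\kappa-\eps\geq\int_{U_1}\Big(\int_{U_2\times\ldots\times U_{k-1}}F(z_1,\cdot)\Big)^\kappa dz_1\geq\mu(A)^\kappa.$$
This contradiction proves the upper bound.

For the lower bound, let $\kappa$ be any valid exponent. Apply Lemma \ref{realise} with $K=\F_p$ and $V=V_2=\F_p^m$, identifying $\hat V$ with $\F_p^m$. A syndetic set contains a non-zero element, so every $f:\F_p^m\to[0,1]$ satisfies
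\begin{equation}\label{test}
(\E_xf(x))^\kappa\leq\max_{\theta\in\F_p^m}J_f(\theta),\qquad J_f(\theta)=\E_{x,t}\prod_{c\in C}f(x+ct+c^2\theta).
\end{equation}
As $\kappa\geq1$, we may assume $\gamma<1/2$. Fix $\gamma<\gamma'<1/2$. For infinitely many $N=p^m$ there is a set $B\subset\F_p^m$ of density $\beta\geq N^{-\gamma'}$ with no $C$-parabola. Let $Q:\F_p^m\to\F_p^m$ be a uniformly random polynomial map of degree at most $2$, and put $f(x):=1_B(x)1_B(Q(x))$.

If $\theta\neq0$, only multiples $t$ of $\theta$ contribute to $J_f(\theta)$, so $J_f(\theta)\leq p/N$. For $\theta=0$ and $t\neq0$ we have $Q(x+ct)=x'+ct'+c^2s'$ with $(x',t',s')$ uniformly distributed. These points can all lie in $B$ only if $t',s'$ are linearly dependent, an event of probability at most $(p+1)/N$. Hence $\E_QJ_f(0)\leq(p+2)/N$, and $J_f(0)\leq2(p+2)/N$ with probability at least $1/2$.

The values of $Q$ are uniform and pairwise independent, so $\E_xf(x)$ has mean $\beta^2$ and variance at most $\beta^2/N$. It is therefore at least $\beta^2/2$ with probability at least $1-4/(\beta^2N)$, which tends to $1$. For large $N$ some $Q$ has both properties, and \eqref{test} gives
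$$(N^{-2\gamma'}/2)^\kappa\leq2(p+2)/N.$$
Letting $N\to\infty$ and then $\gamma'\to\gamma$, we get $2\gamma\kappa\geq1$. This proves Theorem \ref{compare}.

\section{Polynomial Khintchine for quadruple recurrence}\label{quad-sec}

By monotonicity, it suffices to prove the upper bound in Theorem \ref{quad} when $|C|=5$. It then follows from Theorem \ref{compare} and the next proposition, which gives $\gamma_p(C)\geq1/(50\log p)$.

\begin{proposition}[Sets without five-point parabolas]\label{parabola}
If $p\geq5$ and $|C|=5$, then $r_m(C)\leq25p^2e^{-m/50}p^m$ for all $m\geq 1$.
\end{proposition}

We use the polynomial method of Croot--Lev--Pach \cite{clp} and Ellenberg--Gijswijt \cite{eg}, in the symmetric form due to Tao \cite{tao}. The idea of summing out one variable, and viewing the rest as a sparse matrix indexed by pairs, is Gijswijt's \cite{gijswijt}. His argument needs many collinear solutions, and obtains them from a supersaturation step that weakens the exponent. We avoid that step by bounding the rank of the matrix by a small fraction of the number of solutions, however many there are.

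\begin{proof}
Call $(x_0,\ldots,x_4)\in(\F_p^m)^5$ a \emph{solution} if $x_i=x+c_it+c_i^2s$ for some $x,t,s\in\F_p^m$. Any three entries determine a solution. Let $B\subset\F_p^m$ be non-empty and contain no $C$-parabola. Then the entries of any solution in $B^5$ lie on a line.

Let $\M$ be the set of monomials in $m$ variables of degree at most $p-1$ in each variable and of total degree at most $2(p-1)m/5$. Hoeffding's inequality gives $|\M|\leq e^{-m/50}p^m$. Let $\nu(x)\in\F_p^{\M}$ be the vector of values of these monomials at $x$. By \eqref{dual}, the solutions are defined by $2m$ scalar linear equations, so their indicator is a polynomial of degree at most $2(p-1)m$. In each of its reduced monomials, the factor involving $x_i$ lies in $\M$ for at least one $i$. Consequently, for $f_0,\ldots,f_4:\F_p^m\to\F_p$,
\begin{equation}\label{vanish}
\sum_xf_i(x)\nu(x)=0\hbox{ for all }i\quad\Longrightarrow\quad\sum_{\mathrm{solutions}}\ \prod_{i=0}^4f_i(x_i)=0.
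\end{equation}

\emph{Step 1: a basis that meets few solutions.} For $Y\subset B$ let $\rho(Y)$ be the dimension of the span of $\nu(Y)$. Choose a non-empty $B'\subset B$ that minimises $\eta:=\rho(B')/|B'|$. Then $\eta\leq|\M|/|B|$, so it is enough to prove that $\eta\geq1/(25p^2)$.

Let $E$ be the set of solutions in $(B')^5$. It is non-empty, as it contains the constant ones. For $x\in B'$ let $d(x)$ be the total number of occurrences of $x$ in members of $E$, so that $\sum_xd(x)=5|E|$. List $B'$ in non-decreasing order of $d$. Let $S$ consist of those $x$ for which $\nu(x)$ is not in the span of the earlier vectors. Every initial segment $Y$ has $|S\cap Y|=\rho(Y)\geq\eta|Y|$, with equality for $Y=B'$. Hence every final segment $Y'$ has $|S\cap Y'|\leq\eta|Y'|$. Summing over the final segments $\{x:d(x)\geq n\}$, $n\geq1$, gives $\sum_{x\in S}d(x)\leq5\eta|E|$. So if we put $B_0:=B'\setminus S$, $E_0:=E\cap B_0^5$ and $E_1:=E\setminus E_0$, then
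\begin{equation}\label{few}
|E_1|\leq5\eta|E|.
\end{equation}

\emph{Step 2: an upper bound for a rank.} Since $\nu(S)$ spans $\nu(B')$, for each $y\in B_0$ there is a function $h_y$ supported on $S\cup\{y\}$ with $h_y(y)=1$ and $\sum_xh_y(x)\nu(x)=0$. The function $h:=\sum_{y\in B_0}h_y$ equals $1$ on $B_0$.

Fix one of the three splittings of $\{0,1,2,3\}$ into pairs $\{i,j\}$, $\{i',j'\}$. Let $\mathbf{M}$ be the matrix over $\F_p$, with rows and columns indexed by $B_0^2$, whose entry at $((y_i,y_j),(y_{i'},y_{j'}))$ is $1$ if $(y_0,\ldots,y_3)$ extends to a member of $E_0$, and $0$ otherwise. Apply \eqref{vanish} to $h_{y_0},\ldots,h_{y_3},h$. The members of $E_0$ contribute exactly this entry of $\mathbf{M}$. Each member of $E_1$ contributes a function of $(y_i,y_j)$ times a function of $(y_{i'},y_{j'})$. Thus, for each splitting,
\begin{equation}\label{rank}
\operatorname{rank}\mathbf{M}\leq|E_1|.
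\end{equation}

\emph{Step 3: a lower bound for a rank.} We claim that $\operatorname{rank}\mathbf{M}\geq|E_0|/(4p^2)$ for some splitting. A non-constant solution takes no value three times, so some splitting \emph{separates} it, in the sense that $x_i\neq x_j$ and $x_{i'}\neq x_{j'}$. Hence either at least a quarter of the members of $E_0$ are constant, or one splitting separates at least a quarter of them.

In the first case $|B_0|\geq|E_0|/4$. Choose a splitting with $c_i+c_j\neq c_{i'}+c_{j'}$; as $p$ is odd, equality holds for at most one splitting. A solution with $x_i=x_j$ and $x_{i'}=x_{j'}$ has $t+(c_i+c_j)s=t+(c_{i'}+c_{j'})s=0$, and so is constant. The rows $(y,y)$ and columns $(y',y')$ of $\mathbf{M}$ therefore form an identity matrix of size $|B_0|$, and the claim follows.

In the second case, restrict $\mathbf{M}$ to the rows with $y_i\neq y_j$ and the columns with $y_{i'}\neq y_{j'}$. At least $|E_0|/4$ non-zero entries remain. Each row contains at most $p$ of them, because $y_{i'}$ lies on the line through $y_i,y_j$ and these three points determine the solution. The same holds for columns. If this submatrix has rank $r$, then each of its non-zero columns has a non-zero entry in one of $r$ basis rows. So it has at most $rp$ non-zero columns and at most $rp^2$ non-zero entries, which proves the claim.

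Combining the claim with \eqref{rank} and \eqref{few}, we obtain
$$|E|\leq(4p^2+1)|E_1|\leq25p^2\eta|E|.$$
Thus $\eta\geq1/(25p^2)$, as required.
\end{proof}

It remains to prove the lower bound in Theorem \ref{quad}, for $C=\{0,1,2,3,4\}$. We follow Behrend \cite{behrend} and Ruzsa's appendix to \cite{bhk}. Let $L:=\lfloor p/4\rfloor+1$. By the pigeonhole principle, some sphere centred at the origin contains a subset $B$ of $\{0,\ldots,L-1\}^m$ with $|B|\geq L^m/(mL^2)$. As a subset of $\F_p^m$, it has density $\beta\geq4^{-m}/(mL^2)$.

Suppose that $x_i=x+it+i^2\theta$ lies in $B$ for $0\leq i\leq4$. For $i=0,1$, the coordinates of the integer vector $x_i-3x_{i+1}+3x_{i+2}-x_{i+3}$ are divisible by $p$ and have absolute value at most $4(L-1)<p$, so they vanish. Hence $x_i=P(i)$ for a polynomial $P:\R\to\R^m$ of degree at most $2$. The polynomial $|P|^2$ has degree at most $4$ and takes the same value at five points. It is therefore constant, and so is $P$. Thus $t=\theta=0$.

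Applying \eqref{test} to $1_B$, we find that $\beta^\kappa\leq\beta p^{-m}$ for every valid $\kappa$. Letting $m\to\infty$ gives $\kappa\geq1+\log p/\log4$. This completes the proof of Theorem \ref{quad}.

\begin{remark}\label{long}
For $|C|\geq6$ the solutions are defined by at least $|C|/2$ vector equations, and the count of monomials above gives no exponential saving. On the other hand, the proof of Lemma \ref{super} also works with the patterns $\{x+ct:c\in C\}$, $t\neq0$, in place of parabolas, if $\psi_j$ is taken to have degree at most $2d_j$. So if $\kappa_p(\{0,\ldots,k\})$ were infinite, there would be subsets of $\F_p^m$ of size $p^{(1-o(1))m}$, for infinitely many $m$, with no non-trivial $(k+1)$-term progression. In this sense a negative answer for longer progressions would require a Behrend-type construction in fixed characteristic.
\end{remark}

\end{document}
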